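\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tb}{\overline{\mathcal{T}}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\resb}{\overline{\mathrm{res}}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\str}{str}
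\DeclareMathOperator{\id}{id}

\begin{document}

\title[Semisimplifications and the Casimir operator]{Semisimplifications and the Casimir operator of the General Linear Supergroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{17B10, 17B20, 18M05, 18M25, 20G05.}
\keywords{Representations of supergroups, Tensor categories, Semisimplification, Casimir operator}

\begin{abstract}
We give a short proof of the canonical decomposition $H_{m|n}\cong GL(m-n)\times H_{n|n}$ of Heidersdorf and Weissauer, where $H_{m|n}$ is the pro-reductive group that governs tensor products of irreducible representations of $GL(m|n)$ up to superdimension zero. The underlying equivalence is restriction to $GL(m-n)\times GL(n|n)$. Two computations with the quadratic Casimir operator show that restriction is fully faithful modulo negligible morphisms.
\end{abstract}

\maketitle

\section{Introduction}

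Let $\T_{m|n}$ be the tensor category of finite dimensional representations of $GL(m|n)$ over an algebraically closed field $k$ of characteristic zero, and assume $r=m-n\geq 0$. How a tensor product of irreducible objects decomposes is not known in general. The question becomes tractable once summands of superdimension zero are discarded. In this form it was studied for $n=1$ in \cite{H} and for $m=n$ in \cite{HW1}. In \cite{HW2} Heidersdorf and Weissauer reduced the general case to the case $m=n$. This article gives an elementary proof of their reduction.

\subsection{The main theorems}

\subsubsection{The semisimple quotient}
Let $\calN$ be the ideal of negligible morphisms, and let $\T^+_{m|n}$ be the full karoubian tensor subcategory of $\T_{m|n}$ generated by the irreducible representations of superdimension $\geq 0$. Put $\Tb_{m|n}=\T^+_{m|n}/\calN$, and denote its Tannaka group by $H_{m|n}$. For a maximal atypical weight $\lambda$ let $X_\lambda$ be the irreducible representation of highest weight $\lambda$ and positive superdimension. Its image $\Xb_\lambda$ generates a tannakian subcategory, with group $H_\lambda$.

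\subsubsection{Restriction}
Write the standard representation of $G=GL(m|n)$ as $V=U\oplus W$ with $U=k^{r|0}$ and $W=k^{n|n}$. Let $\T_K$ be the category of finite dimensional representations of
\[ K=GL(U)\times GL(W)=GL(r)\times GL(n|n)\ \subset\ G. \]

\begin{thm}[Restriction]\label{thm:res}
The restriction functor $\res:\T_{m|n}\to\T_K$ preserves negligible morphisms. The induced tensor functor $\resb:\T_{m|n}/\calN\to\T_K/\calN$ is fully faithful.
\end{thm}

\subsubsection{The canonical decomposition}
The main theorem of \cite{HW2} follows by computing $\resb$ on irreducible representations. For $\mu\in\mathbb Z^n$ we abbreviate $(-\mu_n,\ldots,-\mu_1)$ to $-\mu$, and we write $X_\mu$, $H_\mu$ for the objects attached to the weight $(\mu\,|-\mu)$ of $GL(n|n)$.

\begin{thm}[Canonical decomposition]\label{thm:main}
The functor $\resb$ induces an equivalence of tensor categories
\[ \Tb_{m|n}\ \cong\ \Rep(GL(r))\boxtimes\Tb_{n|n}, \]
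and hence an isomorphism $H_{m|n}\cong GL(r)\times H_{n|n}$. For a stable weight $\lambda=(\lambda_1,\ldots,\lambda_r,\mu\,|-\mu)$ it identifies
\[ \Xb_\lambda\ \cong\ L(\lambda_1,\ldots,\lambda_r)\boxtimes\Xb_\mu . \]
The tannakian subcategory generated by $\overline V$ and $\Xb_\lambda$ has the group $GL(r)\times H_\mu$, and $H_\lambda$ is the image of this group in the representation $\Xb_\lambda$.
\end{thm}

In \cite[Theorem 1.4]{HW2} the last assertion is written as $H_\lambda\cong GL(r)\times H_\mu$. This has to be read modulo the kernel of the action, as above: for $\lambda=0$ both $H_\lambda$ and $H_\mu$ are trivial.

\subsubsection{Proof of the main theorem}
Let $C$ be the quadratic Casimir operator of $G$. For a representation $M$ of $G$, it acts on the space $M^K$ of invariants. Using $\sdim W=0$, we show:
\begin{enumerate}
\item a vector in $M^K$ that is killed by a power of $C$ is $G$-invariant;
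\item a vector in $C(M^K)$ is negligible as a $K$-morphism $\one\to M$.
\end{enumerate}
By Fitting's lemma, every $K$-morphism between representations of $G$ is therefore a $G$-morphism plus a negligible one. This gives Theorem \ref{thm:res}. In particular the restriction of $X_\lambda$ has exactly one indecomposable summand of nonzero superdimension. For stable $\lambda$ it is the summand generated by the highest weight vector, and this leads to Theorem \ref{thm:main}.

The proof occupies Sections \ref{sec:casimir} and \ref{sec:groups}. Section \ref{sec:cores} and the appendix are complements. They compute $\resb(\Xb_\lambda)$ for all $\lambda$, and show that $\resb$ is an equivalence on the whole of $\T_{m|n}/\calN$.

\subsection{Earlier work}
The proof in \cite{HW2} uses the branching rule for the Duflo--Serganova functor $DS$, a shifting and a splicing theorem, Serganova's block equivalence, the monoidal sections of Andr\'e--Kahn \cite{AK}, and a reconstruction of the Tannaka group from a non-rigid subcategory. We need none of these steps. What we quote is listed in Section \ref{sec:category}. Apart from one standard rule for translation functors, it consists of the facts needed to define $\Tb_{m|n}$, $X_\lambda$ and $H_{n|n}$.

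Restriction to $K$ already appears in \cite[Section 9]{W} and in \cite[Section 7.4]{HW2}. The latter leaves open whether it preserves negligible modules on $\T^+_{m|n}$, and passes to the functor of $GL(r)$-invariants instead.

The closest result to Theorem \ref{thm:res} is due to Entova-Aizenbud, Serganova and Sherman \cite[Section 2]{ESS}; its model is the Green correspondence for finite groups in the form of \cite[Section 4]{EO}. For a large class of complex supergroups they prove that restriction to the normalizer of a Sylow subgroup is fully faithful on semisimplifications. Since $K$ contains such a normalizer, Theorem \ref{thm:res} over $\mathbb C$ can be deduced from their work. That route rests on the theory of splitting subgroups, which uses Berezin integration and volumes of supergrassmannians \cite{SS}, \cite{SSV}, and on a computation of $DS$ on functions on a homogeneous superspace. For the pair $(G,K)$, Lemmas \ref{lem:inv} and \ref{lem:negl} replace both ingredients.

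Splitting off invariants with a Casimir operator is the classical idea behind the algebraic proof of Weyl's theorem. To our recollection it is also applied to certain symmetric pairs in \cite{SS}. The identity \eqref{eq:howe} below is the familiar relation between the Casimir operators of a dual pair, cf.\ \cite{Howe}. The passage to stable weights by translation functors goes back to Serganova \cite{S1}.

\section{The category $\T^+_{m|n}$}\label{sec:category}

There is nothing to prove if $r=0$ or $n=0$, so we assume $r,n\geq1$. Representations are finite dimensional and morphisms are even. We write $M^G=\Hom_G(\one,M)$, and likewise for $K$. The even parts of $G$ and $K$ are connected, so invariance can be tested on their Lie superalgebras $\g$ and $\fk$.

\subsection{The ideal of negligible morphisms}\label{sec:negl}
A morphism $f:X\to Y$ is \emph{negligible} if $\str(gf)=0$ for all morphisms $g:Y\to X$. We write $\calN_G$ or $\calN_K$ when the group matters. The following is standard \cite{AK}, \cite[Section 2]{EO}. The negligible morphisms form a tensor ideal, and the quotient by it is a semisimple tensor category. The image $\Xb$ of an indecomposable $X$ is simple if $\sdim X\neq0$, and zero otherwise.

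Every representation of $K$ is canonically a sum $\bigoplus_\alpha L(\alpha)\boxtimes Y_\alpha$, where $L(\alpha)$ runs over the irreducible representations of $GL(r)$ and $Y_\alpha\in\T_{n|n}$. Morphisms are families $(f_\alpha)$, and $\str(gf)=\sum_\alpha\dim L(\alpha)\str(g_\alpha f_\alpha)$. Hence $f$ is negligible if and only if all $f_\alpha$ are, that is,
\begin{equation}\label{eq:K}
\T_K/\calN=\Rep(GL(r))\boxtimes(\T_{n|n}/\calN).
\end{equation}

\subsection{Weight diagrams}
Let $L(\lambda)$ be the irreducible representation with highest weight $\lambda=(\lambda_1,\ldots,\lambda_m\,|\,\lambda_{m+1},\ldots,\lambda_{m+n})$ for the upper triangular Borel subalgebra. It is determined up to parity. As in \cite{BS} put
\[ I_\times=\{\lambda_i-i+1 : 1\le i\le m\},\qquad I_\circ=\{j-m-\lambda_{m+j} : 1\le j\le n\}. \]
The weight is \emph{maximal atypical} if $I_\circ\subset I_\times$. Its diagram then has the label $\vee$ at the $n$ points of $I_\circ$, a cross $\times$ at the other $r$ points of $I_\times$, and $\wedge$ at all remaining integers. It is \emph{stable} if every $\vee$ lies to the left of every cross. This says that $I_\circ$ consists of the $n$ smallest elements of $I_\times$, or equivalently that
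\[ \lambda=(\alpha,\mu\,|-\mu),\qquad \alpha_1\ge\cdots\ge\alpha_r\ge\mu_1\ge\cdots\ge\mu_n . \]
The maximal atypical weights of $GL(n|n)$ are the dominant weights $(\mu\,|-\mu)$.

\subsection{Quoted results}\label{sec:quoted}
We use three published facts.

\begin{enumerate}
\item[(Q1)] $\sdim L(\lambda)\neq0$ if and only if $\lambda$ is maximal atypical \cite{S2}; see also \cite{CKR}.
\item[(Q2)] Let $\lambda$ be maximal atypical, with a cross at $p$ and no cross at $p+1$. Let $\lambda'$ arise from $\lambda$ by exchanging the labels at $p$ and $p+1$. Then, up to parity, $L(\lambda)$ is a direct summand of $L(\lambda')\otimes V^\vee$. This is the rule $\mathcal E_pL(\lambda')\cong L(\lambda)$ for translation functors; see Lemma 2.4 and its counterpart for $GL(m|n)$ in \cite[Section 2]{BS}.
\item[(Q3)] The category $\Tb_{n|n}$ is tannakian \cite[Section 5]{HW1}.
\end{enumerate}

Fact (Q3) defines $H_{n|n}$, and is used only to pass from categories to groups. By (Q1) the objects $X_\lambda$ are defined, and $\Tb_{m|n}$ is the full subcategory of $\T_{m|n}/\calN$ generated by the $\Xb_\lambda$ under tensor products, direct sums and direct summands.

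\section{The Casimir operator}\label{sec:casimir}

\subsection{Conventions}
Choose a homogeneous basis $e_1,\ldots,e_{m+n}$ of $V$ with the even vectors first, such that $e_1,\ldots,e_r$ span $U$ and the others span $W$. Let $|s|$ be the parity of $e_s$, and let $E_{st}$ be the matrix units. In this section the indices $i,a$ range over $i\le r<a$. We have $\g=\fu^-\oplus\fk\oplus\fu^+$, where
\[ \fu^+=\langle E_{ia}\rangle\cong U\otimes W^\vee,\qquad \fu^-=\langle E_{ai}\rangle\cong W\otimes U^\vee \]
are abelian subalgebras. The element $z=\sum_iE_{ii}$ is central in $\fk$ and acts on $\fu^\pm$ by $\pm1$.

The tensor $\Omega=\sum_{s,t}(-1)^{|t|}E_{st}\otimes E_{ts}$ is $G$-invariant. Its image
\[ C=\sum_{s,t}(-1)^{|t|}E_{st}E_{ts} \]
in the enveloping algebra $\calU(\g)$ is central. Let $C_U$ and $C_W$ be the corresponding elements for $\mathfrak{gl}(U)$ and $\mathfrak{gl}(W)$. Then $C=C_U+C_W+D$ with
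\begin{equation}\label{eq:D}
D=\sum_{i,a}\bigl((-1)^{|a|}E_{ia}E_{ai}+E_{ai}E_{ia}\bigr)=2\sum_{i,a}E_{ai}E_{ia}-r\sum_aE_{aa}.
\end{equation}
The second equality follows from $(-1)^{|a|}E_{ia}E_{ai}=E_{ai}E_{ia}+(-1)^{|a|}E_{ii}-E_{aa}$ and $\sum_a(-1)^{|a|}=\sdim W=0$.

For any super vector space $E$, the Casimir operator of $\mathfrak{gl}(E)$ acts on $E$ and on $E^\vee$ by the scalar $\sdim E$. The tensor $\Omega$ of $\mathfrak{gl}(E)$ acts on $E\otimes E$ and on $E^\vee\otimes E^\vee$ as the super flip. So on $E^{\otimes d}$ and on $(E^\vee)^{\otimes d}$ the Casimir operator equals
\begin{equation}\label{eq:flip}
d\cdot\sdim E+2\sum_\tau\tau,
\end{equation}
where $\tau$ runs over the transpositions in the symmetric group $S_d$.

\subsection{The kernel of the Casimir operator}

\begin{lem}\label{lem:inv}
Let $M$ be a representation of $G$. If $v\in M^K$ is killed by a power of $C$, then $v\in M^G$.
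\end{lem}

\begin{proof}
Assume $v\neq0$. For $d\geq0$ let $Z_d$ be the span of the vectors $x_1\cdots x_dv$ with $x_1,\ldots,x_d\in\fu^+$. Since $z$ acts on $Z_d$ by $d$, there is a largest $d$ with $Z_d\neq0$. Fix this $d$. We claim that
\begin{equation}\label{eq:twice}
C=2C_U\quad\text{on } Z_d .
\end{equation}

The space $Z_d$ is killed by $\fu^+$, and $\sum_aE_{aa}$ acts on it by $-d$. So \eqref{eq:D} gives $D=rd$ on $Z_d$. Next, $v$ is $K$-invariant and $\fu^+$ is abelian. Therefore $Z_d$ is a quotient of the $K$-module of $S_d$-invariant tensors in
\[ (\fu^+)^{\otimes d}\cong U^{\otimes d}\otimes(W^\vee)^{\otimes d}. \]
On such a tensor, a transposition has the same effect whether it is applied to $U^{\otimes d}$ or to $(W^\vee)^{\otimes d}$. Comparing \eqref{eq:flip} for $E=U$ and $E=W$, we obtain
\begin{equation}\label{eq:howe}
C_W=C_U-rd\quad\text{on } Z_d.
\end{equation}
Adding the three terms of $C=C_U+C_W+D$ proves \eqref{eq:twice}.

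As $C$ is central, it is nilpotent on $Z_d\subset\calU(\g)v$. Hence so is $C_U$. Now $Z_d$ contains an irreducible $GL(r)$-constituent $L(\nu)$ of $U^{\otimes d}$, where $\nu$ is a partition of $d$. On it $C_U$ acts by the scalar
\[ \sum_{j}\nu_j^2+\sum_{j<l}(\nu_j-\nu_l), \]
which is a positive integer unless $\nu=0$. Thus $d=0$, that is, $\fu^+v=0$.

Consequently $v$ is a highest weight vector of weight zero for the reductive Lie algebra $\g_{\bar0}$. So it is killed by $\g_{\bar0}$, in particular by the $E_{mi}$. Since $E_{am}\in\fk$, it is also killed by all $E_{ai}=[E_{am},E_{mi}]$. Hence $\g v=0$.
\end{proof}

\subsection{The image of the Casimir operator}

\begin{lem}\label{lem:negl}
For every representation $M$ of $G$, the operator $D:M\to M$ is a negligible morphism of $\T_K$.
\end{lem}

\begin{proof}
Put $\fq=\fu^+\oplus\fu^-$. The tensor $\Omega$ lies in $(\fk\otimes\fk)\oplus(\fq\otimes\fq)$, so its second component is $K$-invariant. Inserting this component and then acting on $M$ twice expresses $D$ as a composite of $K$-morphisms
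\[ M\longrightarrow\fq\otimes\fq\otimes M\longrightarrow M. \]
The $K$-module $W$ is irreducible of superdimension zero, so $\id_W$ is negligible, and so is $\id_{W^\vee}$. Since $\calN_K$ is a tensor ideal, it contains the identity of $\fq=(U\otimes W^\vee)\oplus(W\otimes U^\vee)$, hence that of $\fq\otimes\fq\otimes M$, and hence $D$.
\end{proof}

\subsection{The restriction functor}

\begin{prop}\label{prop:hom}
For all representations $X,Y$ of $G$,
\[ \Hom_K(X,Y)=\Hom_G(X,Y)+\calN_K(X,Y). \]
\end{prop}

\begin{proof}
The bijection $\Hom(X,Y)\cong\Hom(\one,Y\otimes X^\vee)$ commutes with restriction and respects every tensor ideal. So we may assume $X=\one$ and write $Y=M$. The operator $C$ preserves $M^K$ and agrees there with $D$. For large $\ell\geq1$, Fitting's lemma gives
\[ M^K=\ker(C^\ell|_{M^K})\oplus C^\ell(M^K). \]
The first summand lies in $M^G$ by Lemma \ref{lem:inv}. The second lies in $\calN_K(\one,M)$ by Lemma \ref{lem:negl}.
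\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}]
Let $f\in\calN_G(X,Y)$ and $g\in\Hom_K(Y,X)$. By Proposition \ref{prop:hom} we can write $g=g_0+g_1$ with $g_0\in\Hom_G(Y,X)$ and $g_1\in\calN_K(Y,X)$. Then
\[ \str(gf)=\str(g_0f)+\str(fg_1)=0. \]
So $f\in\calN_K(X,Y)$, and $\resb$ is defined. A $G$-morphism that is negligible for $K$ is negligible for $G$ by definition, so $\resb$ is faithful. It is full by Proposition \ref{prop:hom}.
\end{proof}

\begin{example}
For $X=Y=V$ the space $\Hom_K(V,V)$ is spanned by $\id_V$ and the projection onto $W$. These are eigenvectors of $C$ with eigenvalues $0$ and $2r$. The first is a $G$-morphism and the second is negligible.
\end{example}

\section{The groups $H_{m|n}$}\label{sec:groups}

We view $\resb$ as a functor to the right hand side of \eqref{eq:K}. It is a fully faithful tensor functor between semisimple categories. Therefore it preserves superdimensions and sends simple objects to simple objects. Since $\overline W=0$, we have
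\begin{equation}\label{eq:V}
\resb(\overline V)\cong U\boxtimes\one,\qquad \resb(\overline V{}^\vee)\cong U^\vee\boxtimes\one .
\end{equation}

\subsection{Stable weights}

\begin{lem}\label{lem:stable}
If $\lambda=(\alpha,\mu\,|-\mu)$ is stable, then $\resb(\Xb_\lambda)\cong L(\alpha)\boxtimes\Xb_\mu$.
\end{lem}

\begin{proof}
Let $T$ be the eigenspace of $z$ on $X_\lambda$ for the largest eigenvalue. It is a direct summand of $\res(X_\lambda)$. It is killed by $\fu^+$ and contains the highest weight vector. If $T'\subset T$ is a nonzero $K$-submodule, then $X_\lambda=\calU(\g)T'=\calU(\fu^-)T'$ by the PBW theorem. Comparing eigenvalues of $z$ gives $T'=T$. So $T$ is the irreducible $K$-module of highest weight $\lambda$, which is $L(\alpha)\boxtimes X_\mu$ up to parity.

By (Q1), $\overline T\neq0$. As $\resb(\Xb_\lambda)$ is simple, it equals $\overline T$. Both $X_\lambda$ and $L(\alpha)\boxtimes X_\mu$ have positive superdimension, so the parities agree.
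\end{proof}

\subsection{Arbitrary weights}

\begin{lem}\label{lem:general}
For every maximal atypical $\lambda$ there are dominant weights $\beta\in\mathbb Z^r$ and $\mu\in\mathbb Z^n$ with $\resb(\Xb_\lambda)\cong L(\beta)\boxtimes\Xb_\mu$.
\end{lem}

\begin{proof}
Move the crosses of $\lambda$ to the right by exchanges as in (Q2), starting with the rightmost cross, until each has passed every $\vee$. After some number $d$ of exchanges we reach a stable weight $\lambda^{st}=(\alpha,\mu\,|-\mu)$. By (Q2), $X_\lambda$ is up to parity a direct summand of $X_{\lambda^{st}}\otimes(V^\vee)^{\otimes d}$. By Lemma \ref{lem:stable} and \eqref{eq:V}, the simple object $\resb(\Xb_\lambda)$ is then up to parity a summand of
\[ \bigl(L(\alpha)\otimes(U^\vee)^{\otimes d}\bigr)\boxtimes\Xb_\mu . \]
The simple summands of this object have the form $L(\beta)\boxtimes\Xb_\mu$. The sign of the superdimension again fixes the parity.
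\end{proof}

\subsection{Product decomposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:general}, $\resb$ maps the generators of $\Tb_{m|n}$, and hence all of $\Tb_{m|n}$, into $\Rep(GL(r))\boxtimes\Tb_{n|n}$. By Theorem \ref{thm:res} it is fully faithful. So the essential image of $\Tb_{m|n}$ is closed under direct summands, as well as under direct sums and tensor products.

The representations $V$ and $V^\vee$ are irreducible of superdimension $r>0$, so they lie in $\T^+_{m|n}$. By \eqref{eq:V} the essential image therefore contains $\Rep(GL(r))\boxtimes\one$. For dominant $\mu\in\mathbb Z^n$ it contains $\det^{\mu_1}\boxtimes\Xb_\mu$, by Lemma \ref{lem:stable} with $\alpha=(\mu_1,\ldots,\mu_1)$. Hence it contains $\one\boxtimes\Xb_\mu$. These objects generate $\Rep(GL(r))\boxtimes\Tb_{n|n}$, which proves the equivalence. The formula for $\Xb_\lambda$ is Lemma \ref{lem:stable}.

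By (Q3) the target of the equivalence is $\Rep(GL(r)\times H_{n|n})$. Thus $\Tb_{m|n}$ is tannakian, with group $H_{m|n}\cong GL(r)\times H_{n|n}$. The group of the tannakian subcategory generated by a representation is the image of $H_{m|n}$ in that representation. On both $\Xb_\lambda$ and $\overline V\oplus\Xb_\lambda$ the action factors through $GL(r)\times H_\mu$, and on the latter this group acts faithfully. This gives the last assertion.
\end{proof}

\begin{remark}
The choice of fibre functor does not matter. The isomorphisms between two fibre functors form a torsor under $H_{m|n}$ \cite[Theorem 3.2]{DM}. This group is a countable projective limit of algebraic groups with surjective transition maps, and $k$ is algebraically closed, so the torsor has a $k$-point.
\end{remark}

\section{The classical and the principal core}\label{sec:cores}

The weights in Lemma \ref{lem:general} can be read off from the diagram of $\lambda$. Let $c_1>\cdots>c_r$ be the positions of its crosses, and $w_1>\cdots>w_n$ those of its labels $\vee$. Put
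\[ \alpha_i=c_i+i-1,\qquad \mu_j=w_j+j-1+\#\{i : c_i>w_j\}. \]
These are the highest weights of the classical and the principal core of \cite{HW2}. For stable $\lambda$ we have $\lambda=(\alpha,\mu\,|-\mu)$.

\begin{prop}\label{prop:cores}
For every maximal atypical $\lambda$ we have $\resb(\Xb_\lambda)\cong L(\alpha)\boxtimes\Xb_\mu$.
\end{prop}

\begin{proof}
We use induction on the number of exchanges needed to make $\lambda$ stable, starting from Lemma \ref{lem:stable}. Suppose the claim holds for $\lambda'$, obtained from $\lambda$ by moving the $j$-th cross as in (Q2). This move leaves $\mu$ unchanged and replaces $\alpha$ by $\alpha'=\alpha+\varepsilon_j$. The argument of Lemma \ref{lem:general} and Pieri's rule give $\resb(\Xb_\lambda)\cong L(\alpha'-\varepsilon_l)\boxtimes\Xb_\mu$ for some $l$. We must show $l=j$.

Put $\varphi(x)=x(x+r-1)$. Evaluating $C$ on a highest weight vector shows that it acts on $L(\lambda)$ by
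\[ \sum_{x\in I_\times}\varphi(x)-\sum_{x\in I_\circ}\varphi(x)-\sum_{i=1}^r\varphi(1-i)=\sum_{i=1}^r\bigl(\varphi(c_i)-\varphi(1-i)\bigr). \]
The same formula for $GL(r|0)$ and $GL(n|n)$ shows that this is the eigenvalue of $C_U$ on $L(\alpha)$, and that $C_W$ kills $X_\mu$. By Lemma \ref{lem:negl}, $C$ and $C_U+C_W$ induce the same endomorphism of $\resb(\Xb_\lambda)$. Hence $C_U$ has the same eigenvalue on $L(\alpha'-\varepsilon_j)$ and on $L(\alpha'-\varepsilon_l)$. Since $\varphi(x)-\varphi(x-1)=2x+r-2$, the $j$-th and the $l$-th cross of $\lambda'$ are at the same position. So $l=j$.
\end{proof}

Let $\Pi=X_{(0,\ldots,0,-1,\ldots,-1\,|\,1,\ldots,1)}$, with $r$ zeros. The shifting and splicing theorems \cite[Theorems 1.2 and 1.3]{HW2} now become consequences.

\begin{cor}[Shifting and splicing]
The following isomorphisms hold in $\Tb_{m|n}$.
\begin{enumerate}
\item Let $\lambda$ be maximal atypical with cores $\alpha,\mu$. Let $\ell\geq0$ satisfy $\mu_1-\ell\le\alpha_r$, and put $\nu=(\mu_1-\ell,\ldots,\mu_n-\ell)$. Then $\overline\Pi{}^{\otimes\ell}\otimes\Xb_\lambda\cong\Xb_{(\alpha,\nu\,|-\nu)}$.
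\item If $\alpha_r\ge0\ge\mu_1$, then $\Xb_{(\alpha,0\,|\,0)}\otimes\Xb_{(0,\mu\,|-\mu)}\cong\Xb_{(\alpha,\mu\,|-\mu)}$.
\end{enumerate}
\end{cor}

\begin{proof}
We have $\resb(\overline\Pi)\cong\one\boxtimes\Xb_{(-1,\ldots,-1)}$, and $X_{(-1,\ldots,-1)}$ is one-dimensional. By Proposition \ref{prop:cores}, in each case the two sides have isomorphic images under the fully faithful functor $\resb$.
\end{proof}

\section{Appendix: The full category $\T_{m|n}$}

The decomposition is not special to $\T^+_{m|n}$. For $n=1$ compare \cite[Theorem 5.12]{H}.

\begin{thm}
The functor $\resb:\T_{m|n}/\calN\to\Rep(GL(r))\boxtimes(\T_{n|n}/\calN)$ is an equivalence of tensor categories.
\end{thm}

\begin{proof}
By Theorem \ref{thm:res} it suffices to show that every indecomposable $K$-module $Y$ is a direct summand of a restricted $G$-module.

Call a $K$-module a \emph{top of degree $d$} if it is isomorphic to the $d$-eigenspace of $z$ on a $G$-module $M$ with no eigenvalue larger than $d$. It is then a direct summand of $\res(M)$. Tensor products of tops are tops. The tops of degree $d$ are closed under direct sums and parity shift. They are also closed under subquotients: for $K$-submodules $T_1\subset T_2$ of the top of $M$, the module $\calU(\g)T_i=\calU(\fu^-)T_i$ has top $T_i$, so $\calU(\g)T_2/\calU(\g)T_1$ has top $T_2/T_1$.

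Write $\det=\Lambda^rU$. The modules $V$, $V^\vee$, $\Lambda^{r-1}V$, $\Lambda^rV$, $\Lambda^{r+1}V$ have the tops
\[ U,\qquad W^\vee,\qquad U^\vee\otimes\det,\qquad \det,\qquad W\otimes\det . \]
Since $U\oplus W$ is a faithful representation of $K$, the module $Y$ is a subquotient of a finite direct sum of tensor products of $U,U^\vee,W,W^\vee$ and their parity shifts. The element $z$ acts on $Y$ by a scalar, and we need only keep the summands on which it acts by the same scalar. After tensoring with $\det^\ell$ for large $\ell$, these all become tops of one degree. So $Y\otimes\det^\ell$ is a top, and thus a summand of a restriction. Finally $\det^{-1}$ is a summand of $\res(\Lambda^rV)^\vee$. Hence $Y$ is a summand of a restriction as well.
\end{proof}

\end{document}
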